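\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,enumerate}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\eop}{\hfill$\blacksquare$\medskip}
\newtheorem{Theorem}{Theorem}
\newtheorem{Definition}{Definition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\newtheorem{Example}{Example}
\newtheorem{Remark}{Remark}

\title{\Large Almost Periodic Entrainment at the Margin of Contraction:\\ A Counterexample to Bronshtein's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A contractive system responds to an almost periodic excitation with an almost periodic solution. We ask whether such a solution survives when the contraction rate drops to zero. For systems that are non-expansive in a state-dependent Riemannian metric we give a complete answer. First, in dimension $n\le7$ a bounded solution always implies an almost periodic one. Second, in every dimension $n\ge8$ there is a smooth, dissipative, non-expansive system for which an arbitrarily small analytic input with two frequencies leaves no almost periodic solution. This disproves Bronshtein's 1975 conjecture that every dissipative and uniformly stable almost periodic system has an almost periodic solution. Third, when distances are measured by a norm, the obstruction disappears in all dimensions and for all norms, even if a small overshoot is allowed.
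\end{abstract}

\begin{IEEEkeywords}
Contraction, entrainment, marginal stability, almost periodic solutions, compact transformation groups.
\end{IEEEkeywords}

\section{Introduction}

Contraction theory derives the long-term behavior of a system from estimates on the distance between its trajectories. One of its main conclusions is entrainment: a contractive system forgets its initial condition and follows the rhythm of its input~\cite{LS,RBS}. Margaliot, Sontag and Tuller~\cite{MST} showed that entrainment to periodic inputs persists if contraction sets in only after a small overshoot or a short transient. They regard such systems as a counterpart of marginal stability. All of them are non-expansive, meaning that the distance between two trajectories never grows. It is therefore natural to ask what non-expansion gives by itself.

Consider the system
\begin{equation}\label{sys}
\dot x=f(t,x),
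\end{equation}
on a closed convex set $\Omega\subseteq\R^n$. Without a positive contraction rate, trajectories need not merge. The basic question is then whether an entrained solution exists at all. If $f$ is periodic in $t$ and $\Omega$ is compact, Brouwer's theorem provides a periodic solution. If the excitation contains two incommensurate frequencies, there is no period map and this argument is lost. Indeed, a scalar almost periodic equation may be dissipative and yet have no almost periodic solution~\cite{FF}.

Bronshtein conjectured in 1975 that marginal stability removes this pathology~\cite[Ch.~IV]{Br}; we follow the formulation in~\cite{Ch}.

\medskip\noindent
{\bf Bronshtein's conjecture.} {\it If~\eqref{sys} is almost periodic in $t$, dissipative, and uniformly positively stable on $\R^n$, then it has an almost periodic solution.}
\medskip

\noindent Here \emph{dissipative} means that all solutions eventually remain in one compact set. \emph{Uniformly positively stable} means that for each $\varepsilon>0$ and each compact set there is a $\delta>0$ such that two solutions that start $\delta$-close in this set, at any initial time, stay $\varepsilon$-close from then on.

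The conjecture holds for $n\le3$, by results of Zhikov (see~\cite[Ch.~7]{LZ} and~\cite{Ch}). It also holds for monotone systems~\cite{Ch}, and for systems that are non-expansive in a strictly convex norm~\cite{Zh}. To our knowledge it has remained open for every $n\ge4$. Related recent work describes the limit sets of time-invariant non-expansive systems~\cite{DS} and gives sufficient conditions for almost periodic entrainment~\cite{KK}.

We show that the conjecture is false for all $n\ge8$. It fails already in the framework of contraction theory~\cite{LS}, for smooth systems that are non-expansive in a Riemannian metric. In that framework the dimension is sharp, since we prove existence for all $n\le7$. We also prove existence, in every dimension, when the overshoot with respect to an arbitrary norm is small.

Several ingredients are borrowed. The reduction of stability questions to compact groups is classical~\cite{Br,LZ,SS}. The counterexample is built on Oliver's action of $\SO(3)$ on an eight-dimensional disk without fixed points~\cite{Ol}, which has its origin in an example of Conner and Montgomery~\cite{CM}. The input is obtained by an Anosov--Katok type construction~\cite{AK} (compare~\cite{El}). The result for norms adapts the iterations of Lifshitz~\cite{Li} and of Casini and Maluta~\cite{CaM} for uniformly Lipschitz maps.

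Section~\ref{sec:def} fixes the definitions and Section~\ref{sec:main} states the results. Section~\ref{sec:rel} introduces the compact group that links them. All proofs are collected in Section~\ref{sec:proofs}.

\section{Definitions of almost periodic response and overshoot}\label{sec:def}

A function on $\R$ is \emph{almost periodic} if it is a uniform limit of trigonometric polynomials. By Bochner's criterion, a bounded continuous function is almost periodic exactly when its translates are precompact in the uniform norm.

\begin{Definition}
System~\eqref{sys} is \emph{almost periodic} if $f(t,x)=F(\theta_t,x)$, where $t\mapsto\theta_t$ is a continuous homomorphism from $\R$ onto a dense subgroup of a compact metrizable abelian group $\Theta$, and $F$ is continuous. A solution is \emph{harmonic} if it has the form $h(\theta_t)$ with $h:\Theta\to\Omega$ continuous.
\end{Definition}

This is the usual notion, with $\Theta$ the hull of $f$. A harmonic solution is almost periodic and has no frequencies beyond those generated by the excitation. The main example is $\Theta=\T^2=\R^2/2\pi\Z^2$ with $\theta_t=(t,\omega t)$ and $\omega$ irrational. We often use that $\{\theta_t\}$ remains dense when $t$ is restricted to a half-line.

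Throughout, $F$ is locally Lipschitz in $x$, uniformly in $\theta$. A solution of $\dot x=F(\theta+\theta_t,x)$ is called a solution \emph{over $\theta$}. We write $\varphi(s,\theta,a)$ for its value at time $s$ when $x(0)=a$, and assume that this value exists and lies in $\Omega$ for all $s\ge0$, $\theta\in\Theta$ and $a\in\Omega$.

We use two kinds of distance $d$. The first is induced by a norm. The second is the Riemannian distance on $\Omega=\R^n$ defined by a smooth, uniformly positive definite matrix function $M(x)$. We call such an $M$ a \emph{metric}.

\begin{Definition}
Let
\[
L(s):=\sup_{\theta\in\Theta}\ \sup_{a\ne b}\ \frac{d(\varphi(s,\theta,a),\varphi(s,\theta,b))}{d(a,b)}.
\]
The system is \emph{non-expansive} (NE) if $L(s)\le1$ for all $s\ge0$. Its \emph{asymptotic overshoot} is $\Gamma:=\limsup_{s\to\infty}L(s)$.
\end{Definition}

By density, the supremum over $\theta$ equals the supremum over the initial times of~\eqref{sys}. For a $C^1$ vector field with Jacobian $J$, being NE in the metric $M$ amounts to
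\[
\dot M+J^{T}M+MJ\le0,
\]
which is the condition of~\cite{LS} with rate zero. The generalized contractive systems of~\cite{MST} are NE and have $\Gamma=0$.

\section{Main Results}\label{sec:main}

\subsection{Non-expansion in a state-dependent metric}

In low dimensions, non-expansion is enough.

\begin{Theorem}\label{thm:seven}
Let $n\le7$. If an almost periodic system on $\R^n$ is NE in some metric $M$ and has a solution that is bounded on $[0,\infty)$, then it has an almost periodic solution.
\end{Theorem}

The next result shows that the bound on $n$ cannot be improved.

\begin{Theorem}\label{thm:eight}
For every $n\ge8$ there exist globally Lipschitz $C^\infty$ vector fields $f_0,\dots,f_3$ on $\R^n$ and a bounded metric $M$ such that the system
\begin{equation}\label{ctrl}
\dot x=f_0(x)+\sum_{i=1}^3u_i(t)f_i(x)
\end{equation}
has the following properties.
\begin{enumerate}[(a)]
\item For every continuous input, the distance defined by $M$ between any two solutions is non-increasing, and every solution approaches the closed unit ball.
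\item For every irrational $\omega$ there is a residual set $\mathcal U\subset C(\T^2,\R^3)$ such that, if $U\in\mathcal U$ and $u(t)=U(t,\omega t)$, then no solution $x$ satisfies $x(t)-y(t)\to0$ as $t\to\infty$ with $y$ almost periodic.
\item The set $\mathcal U$ contains real-analytic functions of arbitrarily small uniform norm.
\end{enumerate}
\end{Theorem}

Since $M$ is bounded above and below, property~(a) gives a constant $C$ such that any two solutions satisfy
\[
|x(t)-\tilde x(t)|\le C\,|x(t_0)-\tilde x(t_0)|\quad\text{for all }t\ge t_0 .
\]
Thus~\eqref{ctrl} is dissipative and uniformly positively stable.

\begin{Corollary}
Bronshtein's conjecture is false in every dimension $n\ge8$.
\end{Corollary}

The number of frequencies is also minimal. The unit ball is invariant for the system we construct, so every periodic input produces a periodic solution.

\subsection{Small overshoot in a norm}

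For norms there is no restriction on the dimension, and the distance between trajectories is even allowed to grow by a small factor.

\begin{Theorem}\label{thm:norm}
Consider an almost periodic system on a closed convex set $\Omega\subseteq\R^n$ that has a solution bounded on $[0,\infty)$. It has a harmonic solution if either of the following holds:
\begin{enumerate}[(a)]
\item $\Gamma<\sqrt{1+1/n}$ with respect to some norm;
\item $\Gamma<\sqrt2$ with respect to a norm induced by an inner product.
\end{enumerate}
\end{Theorem}

In particular, in finite dimensions the theorem of~\cite{Zh} does not require strict convexity. Some bound on the overshoot is necessary, because the system in Theorem~\ref{thm:eight} has $\Gamma<\infty$ in every norm.

\begin{Example}
Consider the network $\dot x=-x+W\sigma(x)+u(t)$. Here $u$ is almost periodic, $\|W\|_\infty\le1$, and $\sigma$ applies to each coordinate a bounded $C^1$ function with slope in $[0,1]$. All solutions are bounded, and the $L_\infty$ matrix measure of the Jacobian is at most zero. The system is therefore NE in the $L_\infty$ norm, and Theorem~\ref{thm:norm} provides a harmonic solution. In general this system is neither contractive nor monotone.
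\end{Example}

\section{Additional Notions and Relations}\label{sec:rel}

The three theorems are governed by one object, which takes the place of the period map. Call a solution \emph{entire} if it is defined on $\R$. Let $Z_\theta$ be the set of values at time zero of the bounded entire solutions over $\theta$. Let $P_\theta$ be the set of all locally uniform limits
\begin{equation}\label{ret}
p=\lim_{k\to\infty}\varphi(s_k,\theta-\theta_{s_k},\cdot),\qquad s_k\to\infty,\quad\theta_{s_k}\to0 .
\end{equation}
These maps describe the effect of a long time interval over which the excitation almost returns to its initial phase.

\begin{Proposition}\label{prop:group}
Suppose that an almost periodic system has $\Gamma<\infty$ and a solution bounded on $[0,\infty)$.
\begin{enumerate}[(a)]
\item Each $P_\theta$ is a compact semigroup of $\Gamma$-Lipschitz maps from $\Omega$ onto $Z_\theta$, and contains a retraction onto $Z_\theta$. The restrictions of its elements to $Z_\theta$ form a compact group $G_\theta$.
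\item If $G_0$ has a finite orbit, there is an almost periodic solution. If $G_0$ has a fixed point, there is a harmonic solution.
\end{enumerate}
\end{Proposition}

We call $G_0$ the \emph{return group}. Versions of this proposition for compact invariant sets appear in~\cite{Br,LZ,SS}. We include a proof of the form needed here.

The dimension enters through the next fact. Manifolds are smooth and have no boundary, unless stated otherwise. A space is called \emph{acyclic} if it has the mod~$2$ homology of a point.

\begin{Proposition}\label{prop:fix}
Every smooth action of a compact connected Lie group on an acyclic manifold of dimension at most seven has a fixed point.
\end{Proposition}

Results of this type belong to the theory of geometric weight systems~\cite{Hs,Ol}, and we claim no novelty for the case of $\SO(3)$. We give a direct proof that covers all groups.

\begin{Remark}
Theorems~\ref{thm:eight} and~\ref{thm:norm} show that norms and state-dependent metrics behave differently at rate zero. For $U\in\mathcal U$, no smooth change of coordinates of $\R^n$ makes~\eqref{ctrl} NE in a norm.
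\end{Remark}

\begin{Remark}
Two questions remain open. For uniformly stable systems that are not NE in any metric, we do not decide Bronshtein's conjecture when $4\le n\le7$. We also do not know the optimal constants in Theorem~\ref{thm:norm}.
\end{Remark}

\section{Proofs}\label{sec:proofs}

\noindent{\sl Proof of Theorem~\ref{thm:seven}.}
Here $\Gamma\le1$. By Proposition~\ref{prop:group}, there is a non-expansive retraction $r$ of $\R^n$ onto $Z:=Z_0$. The elements of $G:=G_0$ and their inverses are non-expansive, so they are isometries of $(Z,d)$.

As a retract of $\R^n$, the set $Z$ is closed and contractible. It is also locally convex. Indeed, let $a,b\in Z$ lie in a small strongly convex ball, and let $\gamma$ be the unique minimizing geodesic between them. The curve $r\circ\gamma$ has the same endpoints and is no longer than $\gamma$. Hence it traces $\gamma$, and $\gamma$ lies in $Z$.

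We use a theorem of Cheeger and Gromoll~\cite[Thm.~1.6]{CG}: a closed, connected, locally convex subset of a Riemannian manifold is a topological manifold with (possibly empty) boundary, whose interior is a smooth, embedded, totally geodesic submanifold. Let $N$ be this interior for $Z$. It is homotopy equivalent to $Z$, hence contractible, and $\dim N\le7$.

The group $G$ preserves $N$. The intrinsic distance of $N$ agrees locally with $d$, so $G$ acts on $N$ by Riemannian isometries. The action is faithful because $N$ is dense in $Z$. By the Myers--Steenrod theorems~\cite{MS}, $G$ is a compact Lie group and acts smoothly. Its identity component has a fixed point by Proposition~\ref{prop:fix}. The $G$-orbit of this point is finite, and Proposition~\ref{prop:group}(b) applies.\eop

\noindent{\sl Proof of Theorem~\ref{thm:eight}.}
It suffices to treat $n=8$. For larger $n$, append the equation $\dot z=-z$ on $\R^{n-8}$ and use the product metric. We rely on the following result of Oliver~\cite{Ol}.

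\medskip\noindent
{\it There is a smooth action of $\SO(3)$ on the closed unit ball $D\subset\R^8$ such that no point is fixed by the whole group.}
\medskip

{\it Step 1: the system.}
The boundary of $D$ has an equivariant collar~\cite[Ch.~VI]{Bre}. By the uniqueness of collars, we may conjugate the action by a diffeomorphism of $D$ so that
\[
g\cdot(\rho\sigma)=\rho\,(g\cdot\sigma)\qquad\text{for } |\sigma|=1\text{ and }\rho\le1\text{ close to }1 .
\]
Using the same formula for $\rho\ge1$ gives a smooth action on $\R^8$ without fixed points.

Let $M$ be the average of the Euclidean metric under this action. Then $\SO(3)$ acts by isometries of $M$. For $\rho=|x|\ge1$, the metric has the form $d\rho^2+\rho^2h$, where $h$ is a Riemannian metric on $S^7$. In particular, $M$ is bounded and uniformly positive definite.

Let $E_1,E_2,E_3$ generate the rotations about the coordinate axes, normalized so that $\exp(\alpha E_i)$ is the rotation by the angle $\alpha$. We identify $u\in\R^3$ with $\sum u_iE_i$. Choose a smooth non-decreasing function $\beta$ that vanishes on $[0,1]$, is positive on $(1,\infty)$, and equals $\rho$ for large $\rho$. Define
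\[
f_0(x):=-\beta(|x|)\frac{x}{|x|},\qquad
f_i(x):=\frac{d}{ds}\Big|_{s=0}\exp(sE_i)\cdot x,\quad i=1,2,3,
\]
with $f_0(0):=0$. These fields are smooth. They are homogeneous of degree one outside a ball, hence globally Lipschitz.

The flow $\psi_t$ of $f_0$ fixes every point of $D$ and moves every other point along its ray toward $\partial D$. It commutes with the action. The Lie derivative of $M$ along $f_0$ is zero on $D$, and outside $D$ it equals
\[
-2\beta'(\rho)\,d\rho^2-2\beta(\rho)\rho\,h\le0 .
\]
So $\psi_t$ is non-expansive for $t\ge0$. The solutions of~\eqref{ctrl} are
\begin{equation}\label{sol}
x(t)=X(t)\cdot\psi_t(x(0)),\qquad\text{where }\dot X=u(t)X,\quad X(0)=I .
\end{equation}
Since $X(t)\in\SO(3)$ acts isometrically and preserves $|x|$ outside $D$, this proves~(a).

{\it Step 2: inputs that leave no almost periodic solution.}
Let $\theta_t=(t,\omega t)$ and $u(t)=U(\theta_t)$. For a countable set $\Lambda\subset\R$, let $H_\Lambda\subseteq(S^1)^\Lambda\times\SO(3)$ consist of all limits of
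\[
\big((e^{i\lambda t_k})_{\lambda\in\Lambda},\,X(t_k)\big),\qquad t_k\to\infty,\quad\theta_{t_k}\to0 .
\]
This set is nonempty and closed. For fixed $s$, continuous dependence on the input gives $X(s+t_k)X(t_k)^{-1}\to X(s)$ whenever $\theta_{t_k}\to0$. A diagonal argument then shows that $H_\Lambda$ is closed under multiplication. A nonempty closed subsemigroup of a compact group is a subgroup, so $H_\Lambda$ is a group. By compactness, its projection to $\SO(3)$ is $H_\emptyset$.

Define $\mathcal U:=\{U:H_\emptyset=\SO(3)\}$, and let $U\in\mathcal U$. Since $(S^1)^\Lambda$ is abelian, $H_\Lambda$ contains $(1,ghg^{-1}h^{-1})$ for all $g,h\in\SO(3)$. Commutators generate $\SO(3)$, so
\begin{equation}\label{full}
\{1\}\times\SO(3)\subseteq H_\Lambda\quad\text{for every countable }\Lambda .
\end{equation}

Suppose that $x(t)-y(t)\to0$ with $y$ almost periodic. Let $\Lambda$ contain the frequencies of a sequence of trigonometric polynomials that converges uniformly to $y$. Then $y(t_k)\to y(0)$ whenever $e^{i\lambda t_k}\to1$ for all $\lambda\in\Lambda$. Given $g\in\SO(3)$, \eqref{full} provides such a sequence with $t_k\to\infty$ and $X(t_k)\to g$. Put $a:=\lim_{t\to\infty}\psi_t(x(0))$. Then~\eqref{sol} yields
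\[
g\cdot a=\lim_k x(t_k)=y(0).
\]
This holds for every $g$, so $a$ is a fixed point of the action, a contradiction.

{\it Step 3: $\mathcal U$ is residual.}
Let $O\subseteq\SO(3)$ be a nonempty open set and $m\ge1$ an integer. Consider the set of all $U$ for which some $t>m$ satisfies $\operatorname{dist}(\theta_t,0)<1/m$ and $X(t)\in O$. This set is open.

To see that it is dense, take any $U$ and a large $t>m$ with $\operatorname{dist}(\theta_t,0)<1/m$. Choose $\xi$ with $|\xi|\le\pi$ and $X(t)\exp\xi\in O$. On $[0,t]$, the curve $X(s)\exp(s\xi/t)$ is the solution for the input
\[
U(\theta_s)+t^{-1}X(s)\xi X(s)^{-1}.
\]
The correction has norm at most $\pi/t$. Since $s\mapsto\theta_s$ embeds $[0,t]$ in $\T^2$, Tietze's theorem extends the correction to $\T^2$ with the same bound. This proves density.

Intersecting over all $m$ and all $O$ in a countable base gives a dense $G_\delta$ subset of $\mathcal U$. This proves~(b).

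{\it Step 4: analytic inputs.}
Fix $\varepsilon>0$. Let $A_j:=E_1$ for odd $j$ and $A_j:=E_2$ for even $j$. For vectors $k_j\in\Z^2$ to be chosen, put $\lambda_j:=\langle k_j,(1,\omega)\rangle$, $\lambda_0:=1$, $Y_0:=I$, and
\[
Y_j(\theta):=Y_{j-1}(\theta)\exp(\langle k_j,\theta\rangle A_j),\qquad
U:=\sum_{j\ge1}\lambda_j\,Y_{j-1}A_jY_{j-1}^{-1}.
\]
Each $Y_j$ is a trigonometric polynomial on $\T^2$. Note that the $j$th term of $U$ depends on $k_j$ only through the factor $\lambda_j$.

Suppose that $k_1,\dots,k_{j-1}$ have been chosen. Let $V_j$ be a neighborhood of $0$ in $\T^2$, of diameter less than $1/j$, on which $\|Y_{j-1}-I\|<1/j$. By minimality of the irrational flow, there is an $\ell_j\ge1$ such that every interval of length $\ell_j$ contains a time $t$ with $\theta_t\in V_j$. Since $\Z+\omega\Z$ is dense in $\R$, we can choose $k_j$ such that
\[
0<\lambda_j<\min\{1/(j\ell_j),\ \lambda_{j-1}/j\},
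\]
and such that the $j$th term of $U$ has norm at most $\varepsilon2^{-j}$ on the complex strip $|\operatorname{Im}\theta|\le j$.

Then $U$ extends to an entire function, and $|U|\le\varepsilon$ on $\T^2$. Differentiation shows that $Y_j(\theta_t)$ is the solution for the $j$th partial sum of $U$. Hence
\[
X(t)=\exp(\lambda_1tA_1)\exp(\lambda_2tA_2)\cdots.
\]

Fix $\alpha\in[2\pi,4\pi)$, and choose $t_j\in[\alpha/\lambda_j,\ \alpha/\lambda_j+\ell_j]$ with $\theta_{t_j}\in V_j$. Then $t_j\to\infty$, $\theta_{t_j}\to0$, and $\lambda_jt_j\to\alpha$. The product of the first $j-1$ factors of $X(t_j)$ tends to $I$ by the choice of $V_j$. The product of the factors after the $j$th tends to $I$ because
\[
t_j\sum_{i>j}\lambda_i\le(4\pi+1)\sum_{i>j}\frac{\lambda_i}{\lambda_j}\le\frac{2(4\pi+1)}{j+1}.
\]
Thus $X(t_j)-\exp(\alpha A_j)\to0$. So $H_\emptyset$ contains all rotations about two perpendicular axes, and these generate $\SO(3)$. Hence $U\in\mathcal U$, which proves~(c).\eop

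\noindent{\sl Proof of Theorem~\ref{thm:norm}.}
Let $C:=\max\{\Gamma,1\}$, $P:=P_0$, $Z:=Z_0$ and $G:=G_0$. By Proposition~\ref{prop:group}, it suffices to find a fixed point of $G$. For every $z\in\Omega$, the set $Pz$ is a compact $G$-invariant subset of $Z$.

Let $O\subseteq Z$ be nonempty, compact and $G$-invariant. Suppose that $z\in\conv O$ and $|z-y|\le\rho$ for all $y\in O$. Every $p\in P$ maps $O$ onto $O$ and is $C$-Lipschitz, so
\begin{equation}\label{near}
|pz-y|\le C\rho\qquad\text{for all }p\in P,\ y\in O .
\end{equation}
By convexity, $O':=Pz$ lies within distance $C\rho$ of $z$.

In case~(a), take $\rho:=\frac n{n+1}\diam O$. The centroid of any $n+1$ points of $O$ lies within distance $\rho$ of each of them. Helly's theorem therefore provides a point $z$ as above. Any two points of $O'$ can be written as $pz$ and $py$ with $p\in P$ and $y\in O'$, because $G$ is a group. Hence
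\[
\diam O'\le C\max_{y\in O'}|z-y|\le C^2\frac{n}{n+1}\diam O .
\]

In case~(b), let $z$ and $\rho$ be the center and the radius of the smallest ball containing $O$. Then $z=\sum c_iy_i$ is a convex combination of points $y_i\in O$ with $|y_i-z|=\rho$. By~\eqref{near},
\[
C^2\rho^2\ge\sum c_i|pz-y_i|^2=|pz-z|^2+\rho^2 .
\]
So $O'$ lies in a ball of radius $\sqrt{C^2-1}\,\rho$.

In both cases, passing from $O$ to $O'$ reduces the size of the set by a fixed factor less than one, and moves it by at most a constant times its size. Iterating gives invariant sets that converge to a single point of the closed set $Z$. This point is fixed by $G$.\eop

\noindent{\sl Proof of Proposition~\ref{prop:group}.}
We repeatedly use a consequence of the Arzel\`a--Ascoli theorem. If solutions over $\theta^k\to\theta$ are uniformly bounded and their domains exhaust $\R$, then a subsequence converges locally uniformly to an entire solution over $\theta$.

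(a) Apply this to translates of the given bounded solution. We obtain, over every $\theta$, an entire solution with values in one fixed compact set. Choose $s_0$ such that $L(s)\le\Gamma+1$ for $s\ge s_0$. By comparison with these entire solutions, the maps $\varphi(s,\theta,\cdot)$ with $s\ge s_0$ are uniformly bounded on bounded sets. They are also equi-Lipschitz. Hence $P_\theta$ is nonempty and compact, and its elements are $\Gamma$-Lipschitz.

Let $p,q\in P_\theta$ be defined by sequences $s_k$ and $s_j'$ as in~\eqref{ret}. For fixed $j$, the map
\[
\varphi(s_k+s_j',\theta-\theta_{s_k}-\theta_{s_j'},\cdot)
=\varphi\big(s_k,\theta-\theta_{s_k},\varphi(s_j',\theta-\theta_{s_k}-\theta_{s_j'},\cdot)\big)
\]
tends to $p\circ\varphi(s_j',\theta-\theta_{s_j'},\cdot)$ as $k\to\infty$. A diagonal argument gives $p\circ q\in P_\theta$.

For $a\in\Omega$, the functions $t\mapsto\varphi(s_k+t,\theta-\theta_{s_k},a)$, $t\ge s_0-s_k$, are uniformly bounded solutions over $\theta$. Hence $pa\in Z_\theta$. Conversely, let $y$ be a bounded entire solution over $\theta$. Passing to limits of its translates gives
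\begin{equation}\label{back}
\text{every limit point $b$ of $y(-s_k)$ satisfies $b\in Z_\theta$ and $pb=y(0)$.}
\end{equation}
So each $p\in P_\theta$ has range $Z_\theta$.

Every nonempty compact semigroup contains an idempotent. An idempotent is the identity on its range, so every idempotent $r\in P_\theta$ is a retraction onto $Z_\theta$. For any $p\in P_\theta$, the closure of its powers contains an idempotent $\lim p^{m_j}$, and we may take $m_j\ge2$. Any limit point of $p^{m_j-1}$ is then an inverse of $p$ on $Z_\theta$. This proves~(a).

(b) We first show that any two bounded entire solutions $y,y'$ over the same $\theta$ satisfy
\begin{equation}\label{two}
d(y(t'),y'(t'))\le\Gamma\,d(y(t),y'(t))\qquad\text{for all }t,t'\in\R .
\end{equation}
After a translation we may take $t=0$. Let $s_k$ define a retraction in $P_\theta$. By~\eqref{back}, $y(-s_k)\to y(0)$ and $y'(-s_k)\to y'(0)$. Now apply the bound $L(t'+s_k)$ between the times $-s_k$ and $t'$, and let $k\to\infty$.

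Let $O$ be a finite orbit of $G_0$, and let $y$ be a bounded entire solution over $0$ with $y(0)\in O$. Let $\Sigma\subset\Theta\times\Omega$ be the set of limit points of $(\theta_t,y(t))$ as $t\to-\infty$. It is compact and all its fibers $\Sigma_\theta$ are nonempty. Through each $(\theta,a)\in\Sigma$ passes an entire solution $z$ over $\theta$ with $(\theta+\theta_t,z(t))\in\Sigma$ for all $t$. By~\eqref{back}, $\Sigma_0\subseteq O$.

Let $z,z'$ be such solutions through two distinct points of one fiber $\Sigma_\theta$. Choose times $t_k$ such that $\theta+\theta_{t_k}\to0$, $z(t_k)\to b$ and $z'(t_k)\to b'$. Then $b,b'\in O$, and~\eqref{two} gives
\[
d(z(0),z'(0))\le\Gamma d(b,b'),\qquad d(b,b')\le\Gamma d(z(0),z'(0)).
\]
The first inequality shows that $b\ne b'$.

If $O$ is a single point, this is impossible. Then the compact set $\Sigma$ is the graph of a continuous function $h$, and $h(\theta_t)$ is a harmonic solution.

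In general, the second inequality gives an $\eta>0$ such that distinct points of any fiber are at least $\eta$ apart. Fix $0<\varepsilon<\eta$. By compactness, there is a neighborhood $V$ of $0$ in $\Theta$ such that $d(a,a')\ne\varepsilon$ whenever $(\theta,a),(\theta',a')\in\Sigma$ and $\theta-\theta'\in V$.

Let $z$ be a solution over $0$ that stays in $\Sigma$. Suppose that $\theta_t-\theta_{t'}\in V$ and $d(z(t),z(t'))<\varepsilon$. The continuous function $s\mapsto d(z(t+s),z(t'+s))$ never equals $\varepsilon$, so it stays below $\varepsilon$ on $\R$. Since $\Sigma$ is compact, every sequence of translates of $z$ therefore has a uniformly Cauchy subsequence. By Bochner's criterion, $z$ is almost periodic.\eop

\noindent{\sl Proof of Proposition~\ref{prop:fix}.}
Write $N^H$ for the fixed set of a group $H$. We use three standard facts about a smooth action on an acyclic manifold $N$.
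\begin{itemize}
\item The fixed set of a finite $2$-group is an acyclic closed submanifold (Smith theory~\cite[Ch.~III]{Bre}). In particular, it is nonempty and connected.
\item The same holds for a torus. Indeed, its subgroups of elements of order dividing $2^k$ have dense union. Their fixed sets form a decreasing chain of connected closed submanifolds, and such a chain stabilizes.
\item A connected hypersurface that is closed in $N$ separates $N$ into exactly two components.
\end{itemize}

\begin{Lemma}\label{lem:mirror}
Let the symmetric group $S_3$ act smoothly on an acyclic manifold. If the fixed set of a transposition has codimension at most one, then $S_3$ has a fixed point.
\end{Lemma}

{\sl Proof.}
Let $H_1,H_2,H_3$ be the fixed sets of the three transpositions $\tau_1,\tau_2,\tau_3$. They are connected and have the same codimension. If this is zero, the action is trivial. Otherwise $\tau_i$ exchanges the two sides of $H_i$.

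Suppose that the $H_i$ are pairwise disjoint. Since $\tau_1$ exchanges $H_2$ and $H_3$, these sets lie on opposite sides of $H_1$. Likewise, $H_1$ and $H_3$ lie on opposite sides of $H_2$. But the union of $H_1$ with its side containing $H_3$ is connected and misses $H_2$, a contradiction. So two of the $H_i$ meet, and a common point is fixed by $S_3$.\eop

\begin{Lemma}\label{lem:rank1}
Let $K=\mathrm{SU}(2)$ or $\SO(3)$ act smoothly on an acyclic manifold $N$. Let $T$ be a maximal torus, $T'$ its normalizer, and $2\nu$ the codimension of $N^T$.
\begin{enumerate}[(a)]
\item If $\nu\le1$, then $N^K=N^{T'}$. This set is acyclic and has codimension at most one in $N^T$.
\item If $\nu\le3$, then $N^K\ne\emptyset$.
\end{enumerate}
\end{Lemma}

{\sl Proof.}
Replacing $N$ by the fixed set of the center changes none of the three fixed sets and does not increase $\nu$. So we may assume that $K=\SO(3)$ and that $T$ consists of the rotations about the third axis. Then $T'\cong\mathrm O(2)$, and $N^{T'}$ is acyclic because $T'/T$ has order two.

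Let $\Delta\subset T'$ be the group of order four generated by the half-turns about the coordinate axes. Let $\chi_i$ be its nontrivial character that equals $1$ on the $i$th half-turn. The normalizer $Q$ of $\Delta$ is the rotation group of the cube. The quotient $Q/\Delta\cong S_3$ permutes the $\chi_i$ transitively.

At a point $x\in N^{T'}$, decompose the tangent space under $T'$. It consists of $\nu_o$ planes on which $T$ acts with odd weight, $\nu_e$ planes with nonzero even weight, $c$ copies of the nontrivial character of $T'/T$, and a trivial summand. Thus $\nu=\nu_o+\nu_e$. On restriction to $\Delta$, the first three types of summand become $\chi_1\oplus\chi_2$, $1\oplus\chi_3$, and $\chi_3$, respectively.

The multiplicities of the $\chi_i$ are constant on the connected set $N^\Delta$, and $Q$ preserves this set. The three multiplicities are therefore equal, so
\[
\nu_o=\nu_e+c .
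\]
Also, $N^{T'}$ has codimension $\nu_e$ in $N^\Delta$ and codimension $c$ in $N^T$. Note that a point fixed by both $T$ and $Q$ is fixed by $K$.

If $\nu\le1$, then $\nu_e=0$ and $c\le1$. Hence $N^{T'}=N^\Delta$ is $Q$-invariant. Its points are thus fixed by the rotations about all three axes. This proves~(a).

If $\nu\le3$, then $\nu_e\le1$. Consider the action of $Q/\Delta$ on $N^\Delta$, and let $H$ be the fixed set of the quarter-turn in $T$. It is connected and contains $N^{T'}$, so either $H=N^\Delta$ or $H=N^{T'}$. In the first case $Q$ acts trivially on $N^\Delta$, and $x$ is fixed by $K$. In the second case Lemma~\ref{lem:mirror} gives a point of $H=N^{T'}$ that is fixed by $Q$, hence by $K$.\eop

Now let a compact connected Lie group $K$ act on an acyclic manifold $N$ with $\dim N\le7$. We may assume that the action is faithful. Let $T$ be a maximal torus and $W$ the Weyl group, which acts on the acyclic manifold $N^T$.

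Since $N^T$ is connected, the representation of $T$ on the tangent space is the same at all its points. Its nonzero weights form at most three pairs $\pm w$, counted with multiplicity, and $W$ permutes them. This representation is faithful because $N$ is connected. Hence $\dim T\le3$.

For a root $\alpha$, let $T_\alpha$ be the identity component of its kernel, $K_\alpha$ the associated subgroup $\mathrm{SU}(2)$ or $\SO(3)$, and $s_\alpha\in W$ the associated reflection. Let $\nu_\alpha$ be the number of weight pairs proportional to $\alpha$. The group $K_\alpha$ acts on the acyclic manifold $N^{T_\alpha}$. The fixed set of its maximal torus there is $N^T$, of codimension $2\nu_\alpha$.

{\it Case 1: $\nu_\alpha\le1$ for every root.}
By Lemma~\ref{lem:rank1}(a), the fixed set of $s_\alpha$ in $N^T$ has codimension at most one and is fixed by $K_\alpha$. Since $T$ and the $K_\alpha$ generate $K$, it suffices to find a fixed point of $W$ in $N^T$.

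Every Weyl group of rank at most three has a normal $2$-subgroup $W_2$ such that $W/W_2$ is trivial or $S_3$. Indeed, the types $A_1$ and $B_2$ give $2$-groups. The types $A_2$, $G_2$, $A_3$, $B_3$ and $C_3$ give extensions of $S_3$ by a $2$-group, and at most one such factor can occur.

The manifold $(N^T)^{W_2}$ is acyclic, so we are done if $W=W_2$. Otherwise some $s_\alpha$ maps to a transposition in $S_3$. Its differential at a fixed point in $N^T$ has at most one eigenvalue $-1$ along $N^T$. Its fixed set in $(N^T)^{W_2}$ therefore has codimension at most one, and Lemma~\ref{lem:mirror} applies.

{\it Case 2: $\nu_\alpha\ge2$ for some root.}
There are at most three weight pairs, so $W$ preserves the line through $\alpha$. The simple factor containing $\alpha$ then has rank one. Thus $K=K_\alpha K'$, where $K'$ is connected, commutes with $K_\alpha$, and has maximal torus $T_\alpha$.

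At most one weight pair is nontrivial on $T_\alpha$. By faithfulness, $\dim T_\alpha\le1$, so $K'$ is trivial, a circle, $\mathrm{SU}(2)$, or $\SO(3)$. In each case $N^{K'}$ is acyclic; for the last two this is Lemma~\ref{lem:rank1}(a). Since $\dim N^{K'}\le7$, Lemma~\ref{lem:rank1}(b) gives a fixed point of $K_\alpha$ in $N^{K'}$. This point is fixed by $K$.\eop

\end{document}
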